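\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{On the second derivative of Witten zeta functions at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Witten zeta function $\sum_\pi(\dim\pi)^{-s}$ of a compact semisimple Lie group near $s=0$.
Its value and its first derivative were recently computed for all root systems by Au and Onodera.
We give a closed formula for the second derivative in every rank.
For a simply connected simple group it is a rational multiple of $\zeta''(0)$ plus a rational quadratic form in $\log 2\pi$ and the logarithms of the bad primes,
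except that the formula for $E_8$ has the further term $-\frac15\log^2\frac{1+\sqrt5}{2}$.
The proof applies to the lattice sum of any rational hyperplane arrangement with periodic coefficients:
we show that its expansion in several variables is free of poles up to degree two, and that this bound is sharp.
\end{abstract}

\section{Introduction.}

Let $\Phi$ be a reduced crystallographic root system, $\Phi^+$ a set of positive roots, and $\rho$ half their sum.
The Witten zeta function \cite{Wi,Za} of the associated simply connected compact Lie group is
\begin{equation*}
\zeta_\Phi(s):=\sum_\pi(\dim\pi)^{-s}=K_\Phi^s\,\xi_\Phi(s),\qquad
\xi_\Phi(s):=\sum_\lambda\prod_{\alpha\in\Phi^+}\langle\lambda,\alpha^\vee\rangle^{-s}.
\end{equation*}
Here $\pi$ runs over the irreducible representations, $\lambda$ runs over the strictly dominant weights, and
$K_\Phi:=\prod_{\alpha\in\Phi^+}\langle\rho,\alpha^\vee\rangle$.
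This function extends meromorphically to $\mathbb C$ and is analytic at $s=0$.
For $\Phi=A_1$ it is Riemann's $\zeta(s)$.

The first two Taylor coefficients at $s=0$ enter the asymptotic formula for the number of representations of a given dimension \cite{Ro}.
They were computed for $A_2$ in \cite{Ro,BD}, for $B_2$ and $G_2$ by Rutard \cite{Ru}, and in rank three by Au \cite{Au1}.
For a general series of this shape, Shintani's method \cite{Sh} leads to values of Barnes' multiple gamma function.
Au conjectured that $\xi_\Phi'(0)$ is nevertheless a rational combination of $\log2\pi$ and the logarithms of the bad primes,
that is, the primes dividing a coefficient of the highest root.
Au and Onodera \cite{AO} then obtained formulas for $\xi_\Phi(0)$ and $\xi_\Phi'(0)$ in every rank, by means of cone valuations and M\"obius functions.

The problem treated in this paper is the evaluation of $\xi_\Phi''(0)$.
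For $A_2$ the answer is known from the theory of Mordell--Tornheim sums \cite{BB,On}.
We know of no evaluation for any other irreducible root system of rank at least two.
Our answer (Theorem \ref{witten}) holds for every $\Phi$, and is a finite sum over the nodes and the pairs of nodes of the Dynkin diagram.
For $\mathrm{SU}(n)$ it reads
\begin{equation}\label{typeA}
\xi_{A_{n-1}}''(0)=(-1)^n\left\{\binom{n+1}{3}\zeta''(0)-\binom n3\log^22\pi\right\}.
\end{equation}
In general, let $\mathcal Q_\Phi$ be the $\mathbb Q$-span of $\zeta''(0)$ and of the products $\log x\log y$, where each of $x,y$ is $2\pi$ or a bad prime.
We obtain (Corollary \ref{nature}) for irreducible $\Phi$
\begin{equation}\label{shape}
\xi_\Phi''(0)\in\mathcal Q_\Phi\quad(\Phi\neq E_8),\qquad
\xi_{E_8}''(0)+\frac15\log^2\frac{1+\sqrt5}{2}\in\mathcal Q_{E_8}.
\end{equation}

These formulas follow from a statement about arbitrary rational hyperplane arrangements, which is our main result (Theorem \ref{main}).
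We give each linear form its own variable $s_j$.
The sum over a single chamber then has, in general, polar hyperplanes through the origin.
We prove that in the sum over all chambers such poles cannot occur in degree at most two.
Up to that degree we may therefore put all but two of the variables equal to zero, and only Hurwitz zeta functions remain.
Since periodic coefficients are allowed, the result also covers the groups which are not simply connected (Remark \ref{groups}).
Poles do occur in degree three (Example \ref{sharp}), and we claim no closed formula for higher derivatives.

The paper is organized as follows.
In \S2 we define the lattice sums and the terms which appear in the formula.
In \S3 we state Theorem \ref{main} and deduce it from two lemmas.
The more delicate one, Lemma \ref{key}, is proved in \S4.
In \S5 we specialize to root systems.

\section{Lattice sums of hyperplane arrangements.}

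Let $\Lambda$ be a lattice of full rank in a real vector space $V$ of dimension $r\geq1$, and put $J:=\{1,\dots,N\}$.
We fix
\begin{itemize}
\item non-zero linear forms $\ell_j\colon\Lambda\to\mathbb Z$ $(j\in J)$ which span the dual space $V^*$;
\item a function $\varphi\colon\Lambda\to\mathbb C$ which is invariant under a sublattice of finite index.
\end{itemize}
For $B\subset J$ we put $s_B:=\sum_{j\in B}s_j$, and we denote by $H_B\subset V$ the common kernel of the $\ell_j$ $(j\in B)$.
The subspaces $H_B$ are called flats, and flats of dimension one and two are called lines and planes.
The M\"obius function of the arrangement is given by (see \cite[Chapter 2]{OT})
\begin{equation*}
\mu(X)=\sum_{B\subset J,\ H_B=X}(-1)^{|B|}.
\end{equation*}
In all Dirichlet series we agree that $|0|^{-s}:=0$.

\begin{dfn}
Let $X\subset V$ be a rational subspace and $S\subset J$.
We say that $S$ separates $X$ if $X\cap H_S=0$.
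In this case we put
\begin{equation*}
Z(X,S):=\sum_{\lambda\in\Lambda\cap X}\varphi(\lambda)\prod_{j\in S}|\ell_j(\lambda)|^{-s_j}\qquad(\mathrm{Re}(s_j)>1).
\end{equation*}
Otherwise we assign the formal value $Z(X,S):=0$.
We write $Z=Z(s_1,\dots,s_N)$ for $Z(V,J)$.
\end{dfn}

The series converges absolutely, since $\Lambda\cap X$ injects into $\mathbb Z^S$.
We have $Z(0,\emptyset)=\varphi(0)$, and $Z(X,S)=0$ if some $\ell_j$ with $j\in S$ vanishes on $X$.
Hence, for $S\neq\emptyset$, the function $Z(X,S)$ is either zero or a function of the same kind as $Z$.

For $M\in\mathbb N$ and $a\in\mathbb Z/M\mathbb Z$, put $\eta_M(s,a):=\sum_{n\equiv a\bmod M}|n|^{-s}$.
This is a sum of two Hurwitz zeta functions times $M^{-s}$, so it is holomorphic for $s\neq1$.
By Lerch's formula and the reflection formula for $\Gamma$,
\begin{equation}\label{eta}
\eta_M(s,a)=
\begin{cases}
-1-s\log(2\pi/M)+O(s^2)&(a=0),\\
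-s\log|2\sin(\pi a/M)|+O(s^2)&(a\neq0).
\end{cases}
\end{equation}

\begin{dfn}\label{terms}
\begin{enumerate}
\item Let $L$ be a line and $v$ a generator of $\Lambda\cap L$.
We put $J_L:=\{j\mid\ell_j(v)\neq0\}$, $N_L:=|J_L|$, $K_L:=\prod_{j\in J_L}|\ell_j(v)|$, and
\begin{equation*}
z_L(s):=K_L^{-s}\sum_{n\neq0}\varphi(nv)|n|^{-N_Ls}.
\end{equation*}
\item Let $P$ be a plane and $i\neq j$.
We denote by $c_P(i,j)$ the Taylor coefficient of $s_is_j$ in $Z(P,\{i,j\})$.
\end{enumerate}
\end{dfn}

The number $c_P(i,j)$ is elementary.
Assume that $\{i,j\}$ separates $P$.
Transport $\varphi|_{\Lambda\cap P}$ to $\mathbb Z^2$ by $(\ell_i,\ell_j)$, and extend it by zero to a function $\psi$ on $\mathbb Z^2$.
If $\psi$ has the periods $(M,0)$ and $(0,M')$, then
\begin{equation}\label{plane}
Z(P,\{i,j\})=\sum_{a\bmod M}\ \sum_{b\bmod M'}\psi(a,b)\,\eta_M(s_i,a)\,\eta_{M'}(s_j,b),
\end{equation}
and $c_P(i,j)$ can be read off from (\ref{eta}).

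Finally we fix some terminology.
A germ $f$ at $0\in\mathbb C^N$ has \emph{linear poles} if it is a holomorphic germ divided by a product of forms $s_B$ with $B\neq\emptyset$.
Expanding the numerator, we write $f=\sum_df_d$, where $f_d$ is a rational function, homogeneous of degree $d$.
We denote by $\ord f$ the least $d$ with $f_d\neq0$.
We shall use the following facts.
\begin{itemize}
\item We have $f(s,\dots,s)=\sum_df_d(1,\dots,1)s^d$.
\item If $f$ has no pole along $s_B=0$, then $s_B$ can be cancelled from the denominator, so no $f_d$ has a pole there.
\item If $f$ has no pole along $s_j=0$, then $f|_{s_j=0}$ has linear poles, and its components are the $f_d|_{s_j=0}$.
\end{itemize}

\section{The expansion up to degree two.}

Our main result is the following.

\begin{thm}\label{main}
The function $Z$ extends meromorphically to $\mathbb C^N$ and has linear poles at the origin.
We have $Z_d=0$ for $d<0$, and $Z_0,Z_1,Z_2$ are polynomials.
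Moreover
\begin{multline}\label{jet}
Z(s,\dots,s)=\mu(0)\varphi(0)+\sum_L\mu(L)\bigl(z_L(s)-z_L(0)\bigr)\\
+s^2\sum_P\mu(P)\sum_{i<j}c_P(i,j)+O(s^3).
\end{multline}
Here $L$ runs over all lines and $P$ over all planes.
\end{thm}

The proof rests on two lemmas.

\begin{lmm}\label{key}
The function $Z$ extends meromorphically to $\mathbb C^N$, has linear poles at the origin, and has the following properties there.
\begin{enumerate}
\item We can write
\begin{equation*}
Z=h+\sum_{\emptyset\neq B\subset J}\frac{q_B}{s_B}+g,
\end{equation*}
where $h$ is holomorphic, $q_B$ is a cubic form in the variables $s_j$ $(j\in B)$ alone, and $\ord g\geq3$.
\item $Z$ has no pole along $s_J=0$.
\end{enumerate}
\end{lmm}

The proof of Lemma \ref{key} occupies \S\ref{proofkey}.
The second lemma justifies the formal value chosen in the definition of $Z(X,S)$.

\begin{lmm}\label{restrict}
Let $j\in S$ and $S':=S\setminus\{j\}$.
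Then $Z(X,S)$ has no pole along $s_j=0$, and
\begin{equation}\label{onestep}
Z(X,S)|_{s_j=0}=Z(X,S')-Z(X\cap H_{\{j\}},S').
\end{equation}
Consequently, if we put $s_j=0$ in $Z$ successively for all $j\notin S$, we obtain
\begin{equation}\label{moebius}
\sum_{X\text{ a flat}}\mu(X)\,Z(X,S).
\end{equation}
\end{lmm}

\begin{proof}
If $S$ does not separate $X$, all three terms of (\ref{onestep}) are zero.

Next assume that $S'$ separates $X$.
Then $\ell_j|_X$ is a linear combination of the $\ell_i|_X$ $(i\in S')$.
Thus $|\ell_j(\lambda)|=O(\prod_{i\in S'}|\ell_i(\lambda)|)$ on the non-zero terms of the series.
Hence the series converges for $\mathrm{Re}(s_j)>-1$, $\mathrm{Re}(s_i)>2$ $(i\in S')$, and (\ref{onestep}) holds term by term.

In the remaining case $Y:=X\cap H_{S'}$ has dimension one and $\ell_j$ is injective on $Y$.
For a coset $C$ of $\Lambda\cap Y$ in $\Lambda\cap X$, define $\varphi_C\colon\mathbb Z\to\mathbb C$ by
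$\varphi_C(\ell_j(\lambda)):=\varphi(\lambda)$ for $\lambda\in C$, and by zero outside $\ell_j(C)$.
Then
\begin{equation*}
Z(X,S)=\sum_C\ \prod_{i\in S'}|\ell_i(C)|^{-s_i}\sum_{n\in\mathbb Z}\varphi_C(n)|n|^{-s_j}.
\end{equation*}
The functions $\varphi_C$ have a common period and take values in a fixed finite set, so only finitely many of them are distinct.
This expression therefore continues $Z(X,S)$ to the region $s_j\neq1$, $\mathrm{Re}(s_i)>1$ $(i\in S')$.
By (\ref{eta}), the inner sum equals $-\varphi_C(0)$ at $s_j=0$.
We obtain $-Z(X\cap H_{\{j\}},S')$, which proves (\ref{onestep}) because $Z(X,S')=0$.

Iterating (\ref{onestep}) gives $\sum_{B\subset J\setminus S}(-1)^{|B|}Z(H_B,S)$.
We may extend the sum to all $B\subset J$, since $Z(H_B,S)=0$ when $B$ meets $S$.
This is (\ref{moebius}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}-(i), the components of negative degree vanish, $Z_0$ and $Z_1$ are polynomials, and
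\begin{equation*}
Z_2=(\text{a polynomial})+\sum_{C\in\mathcal B}\frac{q_C}{s_C}.
\end{equation*}
Here $\mathcal B$ is the set of those $C$ for which $s_C$ does not divide $q_C$.
Suppose that $\mathcal B\neq\emptyset$, and take $B\in\mathcal B$ maximal under inclusion.
We put $s_j=0$ successively for all $j\notin B$.

The term $q_B/s_B$ does not change.
Let $C\in\mathcal B$ be different from $B$.
If $C\cap B\neq\emptyset$, then $q_C/s_C$ becomes a cubic form divided by $s_{C\cap B}$, and $C\cap B\neq B$ by maximality.
If $C\cap B=\emptyset$, it becomes zero, since it is a multiple of $s_j^2$ when $s_j$ is its last remaining variable.
Hence the restriction of $Z_2$ has a pole along $s_B=0$.
On the other hand, the restriction of $Z$ is a linear combination of functions $Z(X,B)$ by Lemma \ref{restrict}.
By Lemma \ref{key}-(ii), applied to these functions, it has no pole along $s_B=0$.
This contradiction shows that $Z_2$ is a polynomial.

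Each monomial of $Z_0+Z_1+Z_2$ involves a set $S$ of at most two variables, and its coefficient is the corresponding Taylor coefficient of (\ref{moebius}).
Only flats of dimension at most $|S|$ contribute.
The flat $0$ contributes only for $S=\emptyset$, and gives the constant term $\mu(0)\varphi(0)$.
A plane $P$ contributes $\mu(P)c_P(i,j)$ to the coefficient of $s_is_j$.
For a line $L$ with generator $v$, consider the holomorphic germ
\begin{equation*}
Z(L,J_L)=\prod_{j\in J_L}|\ell_j(v)|^{-s_j}\sum_{n\neq0}\varphi(nv)|n|^{-s_{J_L}}.
\end{equation*}
If $\emptyset\neq S\subset J_L$, then $Z(L,S)$ is its restriction to the variables in $S$. If $S\not\subset J_L$, then $Z(L,S)=0$.
Thus $L$ contributes $\mu(L)$ times the terms of degree one and two of $Z(L,J_L)$.
Putting $s_1=\dots=s_N=s$, we obtain (\ref{jet}).
\end{proof}

\section{Proof of Lemma \ref{key}.}\label{proofkey}

We shall write $Z$ as the integral of a product of periodic zeta functions over a torus.
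For root systems, integrals of this type are found in the work of Komori, Matsumoto and Tsumura \cite{KMT}, and Au \cite{Au2} used them at the negative integers.
We first study their local model by the classical method of polar coordinates \cite{GS}.

Let $(m_j)_{j\in A}$ be a finite family of non-zero linear forms on a Euclidean space $U$.
For $B\subset A$, let $\rk B$ be the rank of $(m_j)_{j\in B}$, and put $\nu(B):=|B|-\rk B$.
For $\mathrm{Re}(s_j)>1$ we regard
\begin{equation*}
D_A:=\prod_{j\in A}s_j\,|m_j|^{s_j-1}
\end{equation*}
as a distribution on $U$.
By a \emph{meromorphic family} we mean a family of distributions which, locally on $\mathbb C^A$,
becomes holomorphic after multiplication by finitely many factors $s_B-n$ with $\emptyset\neq B\subset A$, $n\in\mathbb Z$.
Its order at the origin is defined as in \S2.
Holomorphic families are stable under tensor products, under proper direct images, and under multiplication by holomorphic families of smooth functions.

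We call $A$ \emph{connected} if it has no partition into non-empty sets $A_1,A_2$ with $\rk A=\rk A_1+\rk A_2$.
Given such a partition, we have $\nu(A)=\nu(A_1)+\nu(A_2)$, and $D_A=D_{A_1}\otimes D_{A_2}$ in suitable linear coordinates.
If $A$ is connected and $|A|\geq2$, then each $m_j$ lies in the span of the others, so
\begin{equation}\label{drop}
\nu(A')<\nu(A)\qquad(A'\subsetneq A).
\end{equation}

\begin{prp}\label{local}
$D_A$ extends to a meromorphic family on $\mathbb C^A$, which has the following properties at the origin.
\begin{enumerate}
\item $\ord D_A\geq\nu(A)$.
\item If $\nu(A)\leq1$, then $D_A$ is holomorphic.
\item If $A$ is connected and $\nu(A)=2$, then $s_AD_A$ is holomorphic of order at least $3$.
\item Assume that the $m_j$ span $U^*$ and that $\nu(A)\geq1$.
If a test function $\chi$ is constant near $0\in U$, then $\langle D_A,\chi\rangle$ has no pole along $s_A=0$.
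\end{enumerate}
\end{prp}

\begin{proof}
We use induction on $|A|$, starting from $D_\emptyset=1$.
Splitting off the common kernel, we may assume that the $m_j$ span $U^*$.
Put $\nu:=\nu(A)=|A|-\dim U$, and let $E$ be the restriction of the function $D_A$ to the unit sphere.
Since $E$ is even, polar coordinates give
\begin{equation}\label{polar}
\langle D_A,\chi\rangle=\frac12\int_{\mathbb R}|t|^{s_A-\nu-1}\,\langle E,\chi(t\,\cdot)\rangle\,dt.
\end{equation}

Let $\omega$ be a point of the sphere, and put $A':=\{j\mid m_j(\omega)=0\}$.
Then $\rk A'\leq\dim U-1$, and in particular $A'\neq A$.
Radial projection identifies a neighborhood of $\omega$ in the sphere with a neighborhood of $\omega$ in $\omega+\omega^\perp$.
On this hyperplane the $m_j$ $(j\in A')$ are linear forms in the coordinate $u\in\omega^\perp$, with the same linear relations as on $U$.
Thus near $\omega$ we have
\begin{equation}\label{sphere}
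E=\Bigl(\prod_{j\in A\setminus A'}s_j\Bigr)\cdot D_{A'}\cdot(\text{an entire family of smooth functions}).
\end{equation}
By induction and a partition of unity, $E$ is a meromorphic family, only proper subsets $B\subsetneq A$ occur in its denominators, and
\begin{equation}\label{ordE}
\ord E\geq\min_\omega\bigl(|A\setminus A'|+\nu(A')\bigr)=\min_\omega\bigl(|A|-\rk A'\bigr)\geq\nu+1.
\end{equation}

By \cite[Chapter I, \S3]{GS}, the distribution $|t|^{z-\nu-1}$ is meromorphic in $z$, with simple poles at $z=\nu,\nu-2,\nu-4,\dots$.
At $z=0$ it is holomorphic if $\nu$ is odd, and has residue $2\delta^{(\nu)}/\nu!$ if $\nu$ is even.
Hence (\ref{polar}) continues $D_A$, and (i) follows from (\ref{ordE}).

In (ii) we may assume by induction that $A$ is connected.
If $|A|=1$, the assertion is the holomorphy of $z|t|^{z-1}$.
Otherwise $\nu=1$, and $E$ is holomorphic by (\ref{drop}), (\ref{sphere}) and induction.
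Since $\nu$ is odd, (\ref{polar}) is holomorphic too.
In (iii), $E$ is again holomorphic by (\ref{drop}), (\ref{sphere}) and (ii), so the assertion follows from (\ref{polar}) and (\ref{ordE}).
In (iv), $E$ has no pole along $s_A=0$, and the function $t\mapsto\langle E,\chi(t\,\cdot)\rangle$ is constant near $t=0$.
It is killed by $\delta^{(\nu)}$, so the integration over $t$ creates no such pole.
\end{proof}

We now prove Lemma \ref{key}.
By linearity we may assume that $\varphi$ is a character of $\Lambda$.
Since the $\ell_j$ span $V^*$, we can write $\varphi(\lambda)=\exp(2\pi i\sum_j\theta_j\ell_j(\lambda))$ with $\theta\in\mathbb R^N$.
Let $T\subset(\mathbb R/\mathbb Z)^N$ be the annihilator of the image of $\Lambda$ in $\mathbb Z^N$, with its Haar probability measure.
Its Lie algebra is $U:=\{u\in\mathbb R^N\mid\sum_ju_j\ell_j=0\}$, of dimension $N-r$.
We denote by $m_j$ the $j$th coordinate function on $U$, which may be zero.
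By the orthogonality of characters, we have for $\mathrm{Re}(s_j)>1$
\begin{equation}\label{torus}
Z=\int_{\theta+T}\prod_{j\in J}F(s_j,x_j)\,dx,\qquad F(s,y):=\sum_{n\neq0}|n|^{-s}e^{2\pi iny}.
\end{equation}
Hurwitz's formula gives, for $0<|y|<1$,
\begin{equation}\label{split}
\begin{split}
F(s,y)&=\gamma(s)|y|^{s-1}+R(s,y),\\
\gamma(s)&:=2(2\pi)^{s-1}\Gamma(1-s)\sin\tfrac{\pi s}2=\tfrac s2+O(s^2),\\
R(s,y)&:=\gamma(s)\bigl(\zeta(1-s,1+y)+\zeta(1-s,1-y)\bigr).
\end{split}
\end{equation}
The function $R$ is smooth for $|y|<1$ and meromorphic in $s$.
It is holomorphic at $s=0$, where the zero of $\gamma$ cancels the pole of the Hurwitz zeta functions.

Cover $\theta+T$ by finitely many small balls $\{x+u\mid u\in U,\ \|u\|<\delta_x\}$ with distinct centers $x$.
We take them so small that $|m_j(u)|<\frac12$ for all $j$, and that $x_j+m_j(u)\neq0$ in $\mathbb R/\mathbb Z$ whenever $x_j\neq0$.
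Let $(\chi_x)$ be a subordinate smooth partition of unity.
Put $A_x:=\{j\mid x_j=0,\ m_j\neq0\}$.
For $j\notin A_x$, the $j$th factor of (\ref{torus}) is smooth on the ball around $x$, meromorphic in $s_j$, and holomorphic at $s_j=0$.
(It equals $2\zeta(s_j)$ if $x_j=0$ and $m_j=0$.)
For $j\in A_x$ we insert (\ref{split}) and multiply out.
We obtain
\begin{equation}\label{pieces}
Z=\sum_x\sum_{A\subset A_x}\langle D_A,\psi_{x,A}\rangle.
\end{equation}
Here $\psi_{x,A}$ is a test function on $U$, which includes the factors $\gamma(s_j)/s_j$ $(j\in A)$.
It depends meromorphically on $(s_j)$ and is holomorphic at the origin.
Proposition \ref{local} now gives the continuation of $Z$ and shows that its poles at the origin are linear.

To prove (i), consider one term of (\ref{pieces}).
If $\nu(A)\geq3$, its order is at least $3$ by Proposition \ref{local}-(i).
If $\nu(A)\leq2$, decompose $A$ into connected parts whose ranks add up to $\rk A$.
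If every part has $\nu\leq1$, the term is holomorphic by Proposition \ref{local}-(ii).
Otherwise one part $B$ has $\nu(B)=2$, and $\nu(A\setminus B)=0$.
The term is then
\begin{equation*}
\frac1{s_B}\bigl\langle(s_BD_B)\otimes D_{A\setminus B},\ \psi_{x,A}\bigr\rangle.
\end{equation*}
The families $D_{A\setminus B}$ and $\psi_{x,A}$ are holomorphic.
The family $s_BD_B$ is holomorphic of order at least $3$ by Proposition \ref{local}-(iii), and depends only on the $s_j$ $(j\in B)$.
So the term is a cubic form in these variables divided by $s_B$, plus a germ of order at least $3$.
This proves (i).

Only a term with $A=J$ can have a pole along $s_J=0$.
For such a term $x$ is the point $0$ of $(\mathbb R/\mathbb Z)^N$.
This point lies in no other ball of the covering, so $\chi_0=1$ near it.
Moreover $\psi_{0,J}=\chi_0\prod_j\gamma(s_j)/s_j$, the $m_j$ span $U^*$, and $\nu(J)=r\geq1$.
Hence (ii) follows from Proposition \ref{local}-(iv), and Lemma \ref{key} is proved.

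\begin{exm}\label{sharp}
The component $Z_3$ need not be a polynomial.
Take $\Lambda=\mathbb Z^3$, $\varphi=1$, and the forms $n_1,n_2,n_3,n_1+n_2+n_3$.
Then $Z=\int_{\mathbb R/\mathbb Z}\prod_{j=1}^4F(s_j,y)\,dy$.
Since $\dim U=1$, the only terms of (\ref{pieces}) which are not holomorphic at the origin are those with $|A|=3$.
The coefficient of $y^2$ in $R(s,y)$ is $\gamma(s)(1-s)(2-s)\zeta(3-s)=\zeta(3)s+O(s^2)$, and $|y|^{z-3}$ has residue $\delta''$ at $z=0$.
Therefore
\begin{equation*}
Z_3=(\text{a polynomial})+\frac{\zeta(3)}4\sum_{j=1}^4\frac{s_1s_2s_3s_4}{s_J-s_j}.
\end{equation*}
\end{exm}

\section{The second derivative of \mbox{\boldmath $\xi_\Phi$}.}

Let $\Phi$ be a root system of rank $r$ with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$, and fundamental weights $\omega_1,\dots,\omega_r$.
For $I\subset\{1,\dots,r\}$ we put
\begin{equation*}
\varepsilon_I:=\prod_e\frac{-e}{e+1},
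\end{equation*}
where $e$ runs over the exponents, with multiplicity, of the root system obtained by deleting the nodes in $I$.
For a node $i$, let $N_i$ be the number of $\alpha\in\Phi^+$ with $\langle\omega_i,\alpha^\vee\rangle\neq0$,
and let $\kappa_i$ be the sum of $\log\langle\omega_i,\alpha^\vee\rangle$ over these roots.

For two nodes $i<j$ we put $v_\alpha:=(\langle\omega_i,\alpha^\vee\rangle,\langle\omega_j,\alpha^\vee\rangle)\in\mathbb Z^2$.
Let $n_{ij}$ be the number of directions of the non-zero $v_\alpha$ $(\alpha\in\Phi^+)$.

\begin{dfn}\label{cvw}
Let $v,w\in\mathbb Z^2$ and $\Delta:=|\det(v,w)|$.
If $\Delta=0$, we put $c(v,w):=0$.
Otherwise let $a,b$ be the greatest common divisors of the entries of $v,w$ respectively, put $k:=\Delta/(ab)$,
and define $h\in(\mathbb Z/k\mathbb Z)^\times$ by $w/b\equiv hv/a\bmod k$.
Then we put
\begin{equation*}
\begin{split}
c(v,w)&:=\log\frac{2\pi}{ak}\,\log\frac{2\pi}{bk}+d(h,k),\\
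d(h,k)&:=\sum_{t=1}^{k-1}\log\Bigl|2\sin\frac{\pi t}k\Bigr|\,\log\Bigl|2\sin\frac{\pi ht}k\Bigr|.
\end{split}
\end{equation*}
\end{dfn}

\begin{thm}\label{witten}
For every root system $\Phi$ we have
\begin{equation*}
\xi_\Phi''(0)=\sum_{i=1}^r\varepsilon_{\{i\}}\Bigl(N_i^2\zeta''(0)+N_i\kappa_i\log2\pi-\frac{\kappa_i^2}2\Bigr)
+\sum_{i<j}\frac{\varepsilon_{\{i,j\}}}{n_{ij}}\sum_{\{\alpha,\beta\}\subset\Phi^+}c(v_\alpha,v_\beta).
\end{equation*}
\end{thm}

\begin{proof}
We apply Theorem \ref{main} to the weight lattice $\Lambda$, the positive coroots, and $\varphi=1$.
Since $W$ permutes the chambers simply transitively, $Z(s,\dots,s)=|W|\,\xi_\Phi(s)$.

Let $X_I$ be the span of the $\omega_i$ $(i\in I)$. These weights form a basis of $\Lambda\cap X_I$.
Every face of the arrangement is $W$-conjugate to exactly one of the open cones $\sum_{i\in I}\mathbb R_{>0}\omega_i$.
With $e$ as in the definition of $\varepsilon_I$, the stabilizer of this cone has order $\prod_e(e+1)$, and $\mu(X_I)=\prod_e(-e)$ (see \cite[Chapter 6]{OT}).
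Let $n(X)$ be the number of faces spanning a flat $X$.
For a $W$-invariant function $f$ on the flats of dimension $p$, we obtain
\begin{equation}\label{orbits}
\frac1{|W|}\sum_{\dim X=p}\mu(X)f(X)=\sum_{|I|=p}\frac{\varepsilon_I}{n(X_I)}f(X_I).
\end{equation}
Here $n(X_{\{i\}})=2$ and $n(X_{\{i,j\}})=2n_{ij}$.

For $L=X_{\{i\}}$ we have $z_L(s)=2\zeta(N_is)e^{-\kappa_is}$, whence
\begin{equation*}
z_L''(0)=2N_i^2\zeta''(0)+2N_i\kappa_i\log2\pi-\kappa_i^2.
\end{equation*}
Let $P=X_{\{i,j\}}$, and let $v=v_\alpha$, $w=v_\beta$ be linearly independent.
In a suitable basis of $\mathbb Z^2$ we have $v/a=(1,0)$ and $w/b=(h,k)$.
So the image of $\Lambda\cap P$ under $(\alpha^\vee,\beta^\vee)$ is
\begin{equation}\label{image}
\{(ax,by)\mid x,y\in\mathbb Z,\ y\equiv hx\bmod k\}.
\end{equation}
By (\ref{plane}) with $M=ak$, $M'=bk$, and by (\ref{eta}), we get $c_P(\alpha,\beta)=c(v_\alpha,v_\beta)$.
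The assertion now follows from (\ref{jet}) and (\ref{orbits}).
\end{proof}

The terms of lower order in the same computation are $\xi_\Phi(0)=\varepsilon_\emptyset$ and
$\xi_\Phi'(0)=\frac12\sum_i\varepsilon_{\{i\}}(\kappa_i-N_i\log2\pi)$.
These two quantities were first evaluated in \cite{AO}.

\begin{exm}
Let $\Phi=A_{n-1}$.
A node corresponds to a decomposition $n=a+b$ into positive integers, with $\varepsilon_{\{i\}}=(-1)^n/(ab)$, $N_i=ab$ and $\kappa_i=0$.
A pair of nodes corresponds to a decomposition $n=a+b+c$, with $\varepsilon_{\{i,j\}}=(-1)^{n-1}/(abc)$ and $n_{ij}=3$.
There are $nabc$ pairs of roots with $\Delta\neq0$, and each has $\Delta=1$.
Since $\sum_{a+b=n}ab=\binom{n+1}3$ and $\frac n3\binom{n-1}2=\binom n3$, we obtain (\ref{typeA}).

For $B_2$ the vectors $v_\alpha$ are $(1,0),(0,1),(1,1),(1,2)$, and for $G_2$ we add $(1,3),(2,3)$.
This gives
\begin{equation*}
\begin{split}
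\xi_{B_2}''(0)&=-9\zeta''(0)+\tfrac32\log^22\pi-2\log2\log2\pi+\tfrac34\log^22,\\
\xi_{G_2}''(0)&=-25\zeta''(0)+\tfrac52\log^22\pi-6\log6\log2\pi+\tfrac32\log^22+\log2\log3+\tfrac74\log^23.
\end{split}
\end{equation*}
\end{exm}

\begin{crl}\label{nature}
The assertion (\ref{shape}) holds for every irreducible root system.
\end{crl}

\begin{proof}
We use the following result of Au \cite[\S1]{Au2}.
For an irreducible root system, the quotient of the root lattice by a sublattice of finite index spanned by roots has exponent equal to $1$ or to a coefficient of the highest root.
We apply it to the dual system $\Phi^\vee$, which has the same bad primes, and to the sublattice spanned by $\alpha^\vee$, $\beta^\vee$ and the $\alpha_l^\vee$ $(l\neq i,j)$.
The quotient is $\mathbb Z^2/\langle v_\alpha,v_\beta\rangle$.
By Cramer's rule its exponent is divisible by $\Delta/b=ak$ and by $\Delta/a=bk$.
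Hence $ak,bk\leq6$, and their prime factors are bad.
With $\tau:=\frac{1+\sqrt5}2$ and the Legendre symbol $\bigl(\frac h5\bigr)$, we have $d(h,1)=0$ and
\begin{gather*}
d(h,2)=\log^22,\qquad d(h,3)=\tfrac12\log^23,\qquad d(h,4)=\tfrac32\log^22,\\
d(h,5)=\tfrac14\log^25+\Bigl(\frac h5\Bigr)\log^2\tau,\qquad d(h,6)=\log^22+\tfrac12\log^23.
\end{gather*}
The case $k=5$ occurs only for $E_8$, and forces $a=b=1$, $\Delta=5$.
This proves the assertion for $\Phi\neq E_8$.

Let $\Phi=E_8$, and identify roots with coroots, so that $\Lambda$ is the root lattice.
By (\ref{jet}) it remains to show that
\begin{equation}\label{golden}
\frac2{|W|}\sum_{(P,\{\alpha,\beta\})\text{ with }k=5}\mu(P)\Bigl(\frac h5\Bigr)=-\frac15.
\end{equation}
For each term, $\alpha$, $\beta$ and the roots orthogonal to $P$ span a root lattice $Q$ of rank $8$ and determinant $25$. Thus $Q\cong A_4\oplus A_4$.
The group $\Lambda/Q$ is one of the two isotropic lines, spanned by $(1,\pm2)$, in $Q^*/Q=(\mathbb Z/5\mathbb Z)^2$.
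They are exchanged by $\mathrm{Aut}(Q)$, which has order $8\cdot120^2$.
Since $W=\mathrm{Aut}(\Lambda)$, the sublattices $Q\cong A_4\oplus A_4$ form one $W$-orbit, of size $|W|/(4\cdot120^2)$.

Fix $Q$, and view the positive roots of each factor as the edges of a complete graph on five vertices.
A basis of $Q$ consisting of positive roots is a pair of spanning trees.
Write a generator of $\Lambda/Q$ in such a basis.
If an edge $\gamma$ cuts $x$ vertices off its tree, the coordinate at $\gamma$ is $g_\gamma/5$,
where $g_\gamma\equiv\pm x\bmod5$ in the first factor and $g_\gamma\equiv\pm2x\bmod5$ in the second.
None of these coordinates is an integer, so every proper subset of the basis spans a primitive sublattice of $\Lambda$.

It follows that the terms of (\ref{golden}) belonging to $Q$ are given by all planes $P$ of the arrangement of $Q$,
together with all pairs of positive roots of $Q$ which separate $P$.
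It also follows that the roots of $\Phi$ orthogonal to $P$ lie in $Q$, so $\mu(P)$ can be computed in $Q$.
For $\lambda\in\Lambda\cap P$ we have $g_\alpha\langle\lambda,\alpha\rangle+g_\beta\langle\lambda,\beta\rangle\equiv0\bmod5$.
By (\ref{image}) this means that $\bigl(\frac h5\bigr)=\bigl(\frac{g_\alpha g_\beta}5\bigr)$.

The flats of $A_4$ are the partitions of the five vertices, and a block of size $x$ contributes the factor $(-1)^{x-1}(x-1)!$ to $\mu$.
If $\alpha$ and $\beta$ lie in different factors of $Q$, each graph is divided into two blocks.
The sum of these terms is, up to sign, the square of
\begin{equation*}
\frac12\sum_{x=1}^4\binom5x(x-1)!\,(4-x)!\,x(5-x)\Bigl(\frac x5\Bigr)=60\sum_{x=1}^4\Bigl(\frac x5\Bigr)=0.
\end{equation*}
If they lie in the same factor, its graph is divided into three blocks of sizes $x,y,z$, and $\alpha,\beta$ join the middle block to the other two.
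The other graph is a single block and contributes $4!$ to $\mu(P)$.
With two choices of the factor, the sum of these terms is
\begin{equation*}
2\cdot4!\cdot\frac12\sum_{x+y+z=5}\frac{5!}{xyz}\,xy^2z\Bigl(\frac{xz}5\Bigr)
=2880\sum_{x+y+z=5}y\Bigl(\frac{xz}5\Bigr)=-5760.
\end{equation*}
Indeed, the values $y=1,2,3$ contribute $-1,-4,3$ to the last sum.
The left-hand side of (\ref{golden}) is therefore $2\cdot(-5760)/(4\cdot120^2)=-\frac15$.
\end{proof}

\begin{rmk}\label{groups}
Let $G$ be any compact connected semisimple Lie group with root system $\Phi$, and let $\Lambda_G\subset\Lambda$ be the character lattice of a maximal torus.
The characteristic function $\varphi$ of $\rho+\Lambda_G$ is periodic and $W$-invariant.
The Witten zeta function of $G$ equals $|W|^{-1}K_\Phi^sZ(s,\dots,s)$ for this $\varphi$.
Hence (\ref{jet}), (\ref{plane}) and (\ref{orbits}) give its value and its first two derivatives at $s=0$ in closed form.
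Since $2\rho\in\Lambda_G$, the set $\{n\mid\varphi(n\omega_i)=1\}$ is empty, or is of the form $M\mathbb Z$ or $\frac M2+M\mathbb Z$.
Thus $\zeta''(0)$ is again the only constant needed besides $\log2\pi$ and logarithms of algebraic numbers.
\end{rmk}

\end{document}
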